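\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\newcommand{\Scat}{\mathsf{S}_{\chi}}

\title[Universal admissibility via Fej\'er kernels]
{Universal admissibility for scattering transforms via Fej\'er kernels}
\author{Claude}
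\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Getter recently proved that the scattering transform of a Parseval filter bank
on $\R^d$ preserves the $L^2$-norm as soon as the low-pass multiplier is nonzero
at the origin. We give a proof in a few lines. The triangle inequality and the
bound $\abs{\sin mt}\leq m\abs{\sin t}$ show that the scattering norm of a signal
dominates the norms of its Fej\'er means, and these converge to the norm of the
signal. The same argument with a box kernel recovers the decay rate
$\mathcal O(N^{-\min\{s,1\}/d})$ for the depth-$N$ residual of an input in
$H^s(\R^d)$.
\end{abstract}

\maketitle

\section{Introduction}

Mallat's scattering transform \cite{Mallat} is a convolutional network with
prescribed filters. Each node splits its input by means of a Parseval filter
bank, emits the low-pass component, and hands the moduli of the other components
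to its children. No energy is lost in any single layer, but a positive amount
could conceivably travel down the network forever without being emitted. Filter
banks for which this never happens are called \emph{admissible}.

For a long time, admissibility was known only under structural hypotheses on the
filters. Mallat \cite[Theorem~2.6]{Mallat} and Waldspurger \cite{Waldspurger}
treated classes of wavelets, Czaja and Li \cite{CzajaLi} treated uniform covering
frames, and further criteria are due to Wiatowski, Grohs, and B\"olcskei
\cite{WGB} and to F\"uhr and Getter \cite{FuhrGetter}. Getter
\cite[Theorem~1.4]{Getter} then showed that a low-pass multiplier which is nonzero
at the origin is enough. The purpose of this paper is to give a simpler proof of
that theorem, under the same hypotheses. We use nothing beyond basic facts about
convolution and the Fourier transform.

\subsection{Filter banks and the scattering cascade}

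We normalize the Fourier transform by
$\wh h(\xi)=\int_{\R^d}h(x)e^{-2\pi\mathrm{i}\xi\cdot x}\dx$, write
$\N=\{1,2,\ldots\}$, and follow the terminology of \cite{Getter}.

\begin{definition}\label{def:bank}
Let $\Lambda$ be countable, and let $\chi$ and the members of
$\Psi=(\psi_\lambda)_{\lambda\in\Lambda}$ lie in $L^1(\R^d)\cap L^2(\R^d)$. We
call $(\chi,\Psi)$ a \emph{scattering filter bank} if $\wh\chi(0)\neq0$ and
\[
  \abs{\wh\chi}^2+\sum_{\lambda\in\Lambda}\abs{\wh\psi_\lambda}^2=1
  \qquad\text{almost everywhere.}
\]
\end{definition}

These hypotheses are used in two ways. Plancherel's theorem gives
\begin{equation}\label{eq:parseval}
  \norm{h}_2^2=\norm{h*\chi}_2^2+\sum_{\lambda\in\Lambda}\norm{h*\psi_\lambda}_2^2,
  \qquad h\in L^2(\R^d),
\end{equation}
and, because $\wh\chi$ is continuous, we can fix $c,\delta>0$ with
\begin{equation}\label{eq:lowpass}
  \abs{\wh\chi}\geq c\qquad\text{on }[-\delta,\delta]^d.
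\end{equation}

Put $U[\lambda]h\coloneqq\abs{h*\psi_\lambda}$. For a path
$p=(\lambda_1,\ldots,\lambda_N)\in\Lambda^N$, put
$U[p]\coloneqq U[\lambda_N]\cdots U[\lambda_1]$; the empty path, which is the only
element of $\Lambda^0$, acts as the identity. The \emph{scattering transform} of
$f\in L^2(\R^d)$ is the family
\[
  \Scat f\coloneqq\bigl((U[p]f)*\chi\bigr)_{p\in\Lambda^\ast},
  \qquad \Lambda^\ast\coloneqq\bigcup_{N\geq0}\Lambda^N .
\]
The energy that reaches depth $N$ and the energy emitted there are
\[
  W_N(f)\coloneqq\sum_{p\in\Lambda^N}\norm{U[p]f}_2^2,
  \qquad
  A_N(f)\coloneqq\sum_{p\in\Lambda^N}\norm{(U[p]f)*\chi}_2^2 .
\]
Applying \eqref{eq:parseval} to each $U[p]f$ gives $W_N(f)=A_N(f)+W_{N+1}(f)$,
whence
\begin{equation}\label{eq:balance}
  \norm{f}_2^2=\sum_{k=0}^{N-1}A_k(f)+W_N(f).
\end{equation}
Thus $\sum_{k\geq0}A_k(f)\leq\norm{f}_2^2$, and in particular $A_N(f)\to0$.

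\begin{definition}
The filter bank is \emph{admissible} if $W_N(f)\to0$ as $N\to\infty$ for all
$f\in L^2(\R^d)$.
\end{definition}

\subsection{Main results}

The statement we reprove is the following.

\begin{theorem}[{Getter \cite[Theorem~1.4]{Getter}}]\label{thm:main}
Every scattering filter bank $(\chi,\Psi)$ on $\R^d$ is admissible, and
\[
  \norm{\Scat f}_{\ell^2(\Lambda^\ast;L^2(\R^d))}^2=\sum_{k=0}^\infty A_k(f)
  =\norm{f}_2^2\qquad\text{for all }f\in L^2(\R^d).
\]
\end{theorem}

Our proof repeats the derivation of \eqref{eq:balance} with every signal smoothed
by a Fej\'er kernel $F_m$. The identity turns into an inequality, and the unknown
remainder $W_N(f)$ is replaced by one that is already known to vanish:
\[
  \norm{f*F_m}_2^2\leq\sum_{k=0}^{N-1}A_k(f)+c^{-2}m^{2d}A_N(f),\qquad N\geq1 .
\]
It only remains to let $N\to\infty$ and then $m\to\infty$.

For comparison, the proof in \cite{Getter} follows two functions of a translation
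parameter $x$ through the network: the squared distance $D_N(x)$ between the $N$th
layer and its translate, and the correlation $I_N(x)$ between the two. The first
is bounded using the translation covariance and nonexpansiveness of the network,
and the second by a weighted correlation inequality. The bounds are then combined
by integrating the identity $2W_N(f)=D_N(x)+2I_N(x)$ over a small ball that
depends on the weight and on the modulus of continuity of $f$. Here a single
numerical sequence replaces both functions. No two inputs are compared, and the
correlation inequality and the localization to a ball are not needed.

Several ingredients come from earlier work. The strategy of using positivity to
reduce the problem to $A_N(f)\to0$, at a scale that is sent to zero only
afterwards, is Getter's. The inequality $\abs{g*\phi}\leq\abs{g}*\phi$ for
$\phi\geq0$ was brought into scattering theory by Mallat
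\cite[Lemma~2.7]{Mallat}, and Czaja and Li
\cite[Propositions~3.2 and~3.3]{CzajaLi} bounded $\abs{\wh\chi}$ from below by the
Fourier transform of a Fej\'er kernel. In \cite{Mallat,Waldspurger,CzajaLi} the
kernel is modulated to match the frequency support of each filter, which is where
geometric hypotheses enter. We instead dilate it, in the same way for all filters.
The resulting estimate, the second inequality of Lemma~\ref{lem:fejer}, is a
variant of Wiener's inequality for positive definite functions; see
\cite{GorbachevTikhonov} and the references there.

The shorter argument also retains the known decay rate.

\begin{corollary}\label{cor:decay}
For every scattering filter bank $(\chi,\Psi)$ on $\R^d$ there is a constant $C$,
depending only on $d$ and $\chi$, such that
\[
  W_N(f)\leq C\int_{\R^d}\min\Bigl\{1,\frac{1+\abs{\xi}^2}{N^{2/d}}\Bigr\}
  \abs{\wh f(\xi)}^2\dxi
  \qquad\text{for all }f\in L^2(\R^d),\ N\in\N .
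\]
In particular, $W_N(f)\leq C\norm{f}_{H^s}^2N^{-2\min\{s,1\}/d}$ whenever $s>0$
and $f\in H^s(\R^d)$.
\end{corollary}

Here $\norm{f}_{H^s}^2=\int_{\R^d}(1+\abs{\xi}^2)^s\abs{\wh f(\xi)}^2\dxi$. The
Sobolev bound is \cite[Corollary~1.5]{Getter}. An exponential rate is impossible
in this generality, by a separate construction \cite[Theorem~1.6]{Getter} that we
do not revisit.

\subsection{Outline}

Section~\ref{sec:admissibility} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:decay}, which the theorem does not depend
on, proves Corollary~\ref{cor:decay}.

\section{Universal admissibility}\label{sec:admissibility}

With $\delta$ as in \eqref{eq:lowpass} and $m\in\N$, consider the Fej\'er kernel
$F_m\in L^1(\R^d)$ and its Fourier transform,
\[
  F_m(x)\coloneqq\prod_{j=1}^d\frac{\sin^2(\pi m\delta x_j)}{\pi^2m\delta x_j^2},
  \qquad
  \wh{F_m}(\xi)=\prod_{j=1}^d\Bigl(1-\frac{\abs{\xi_j}}{m\delta}\Bigr)_+ .
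\]
Note that $0\leq\wh{F_m}\leq1$ and that $\wh{F_m}\to1$ pointwise as $m\to\infty$.

\begin{lemma}\label{lem:fejer}
For all $g\in L^2(\R^d)$ and $m\in\N$,
\[
  \norm{g*F_m}_2\leq\bigl\lVert\abs{g}*F_m\bigr\rVert_2
  \leq c^{-1}m^d\,\bigl\lVert\abs{g}*\chi\bigr\rVert_2 .
\]
\end{lemma}

\begin{proof}
Since $\abs{\sin mt}\leq m\abs{\sin t}$, we have $0\leq F_m\leq m^dF_1$, and so
\[
  \abs{g*F_m}\leq\abs{g}*F_m\leq m^d\,\abs{g}*F_1 .
\]
Take $L^2$-norms and apply Plancherel's theorem, noting that
$\wh{F_1}\leq\mathbf 1_{[-\delta,\delta]^d}\leq c^{-1}\abs{\wh\chi}$ by
\eqref{eq:lowpass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $f\in L^2(\R^d)$ and $m\in\N$, and put
$B_N\coloneqq\sum_{p\in\Lambda^N}\norm{(U[p]f)*F_m}_2^2$. For $h\in L^2(\R^d)$,
apply \eqref{eq:parseval} to $h*F_m$. Using $\abs{\wh{F_m}}\leq1$ and the first
inequality of Lemma~\ref{lem:fejer}, we get
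\begin{align*}
  \norm{h*F_m}_2^2
  &=\norm{(h*\chi)*F_m}_2^2+\sum_{\lambda\in\Lambda}\norm{(h*\psi_\lambda)*F_m}_2^2\\
  &\leq\norm{h*\chi}_2^2+\sum_{\lambda\in\Lambda}\norm{(U[\lambda]h)*F_m}_2^2 .
\end{align*}
Taking $h=U[p]f$ and summing over $p\in\Lambda^N$ gives $B_N\leq A_N(f)+B_{N+1}$.
Hence
\begin{equation}\label{eq:smoothed}
  \norm{f*F_m}_2^2=B_0\leq\sum_{k=0}^{N-1}A_k(f)+B_N .
\end{equation}
For $N\geq1$ each $U[p]f$ with $p\in\Lambda^N$ is a modulus, so the second
inequality of Lemma~\ref{lem:fejer} gives $B_N\leq c^{-2}m^{2d}A_N(f)$, which tends
to $0$ as $N\to\infty$. Therefore
\[
  \norm{f*F_m}_2^2\leq\sum_{k=0}^\infty A_k(f)\leq\norm{f}_2^2 .
\]
As $m\to\infty$, the left side tends to $\norm{f}_2^2$ by Plancherel's theorem and
dominated convergence. Thus $\sum_{k\geq0}A_k(f)=\norm{f}_2^2$, and $W_N(f)\to0$ by
\eqref{eq:balance}.
\end{proof}

\begin{remark}
The extension to a locally compact abelian group $G$ noted in
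\cite[Remark~2.2]{Getter} can be obtained in the same way. As there, let $w$ be
the squared modulus of the inverse Fourier transform of a nonzero, nonnegative
function in $C_c(\wh G)$ with sufficiently small support. Then $w\geq0$ is
continuous and integrable, $w(0)>0$, and $\abs{\wh w}$ is at most a multiple of
$\abs{\wh\chi}$. For every sufficiently small compact neighborhood $V$ of $0$, the
density $\mathbf 1_V/\abs{V}$ is at most a multiple of $w$. These densities form
an approximate identity, so the proof goes through with them in place of the $F_m$
and with $w$ in place of the majorant $F_1$.
\end{remark}

\section{A universal decay estimate}\label{sec:decay}

The derivation of \eqref{eq:smoothed} used only that $F_m$ is nonnegative and has
integral one. Combining it with \eqref{eq:balance}, we find that every probability
density $\phi$ satisfies
\begin{equation}\label{eq:general}
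  W_k(f)\leq\int_{\R^d}\bigl(1-\abs{\wh\phi}^2\bigr)\abs{\wh f}^2\dxi
  +\sum_{p\in\Lambda^k}\norm{(U[p]f)*\phi}_2^2,\qquad k\geq0 .
\end{equation}
For a box kernel, this gives a Fourier-side counterpart of the scale-dependent
estimate in \cite[Section~3]{Getter}. We then tie the width of the box to the
depth.

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Fix $f\in L^2(\R^d)$, omit it from the notation, and let $E_N$ be the integral in
the statement. The sequence $(E_N)$ is nonincreasing, and
\begin{equation}\label{eq:E}
  N^{-2/d}\norm{f}_2^2\leq E_N\leq4E_{2N}.
\end{equation}

Let $0<r\leq1/(2\delta)$ and $\phi\coloneqq r^{-d}\mathbf 1_{[-r/2,r/2]^d}$. Then
$\phi*\phi$ is an even probability density bounded by
$r^{-d}\mathbf 1_{[-r,r]^d}$, so
\begin{equation}\label{eq:symbol}
  1-\abs{\wh\phi(\xi)}^2
  =\int_{\R^d}\bigl(1-\cos(2\pi x\cdot\xi)\bigr)(\phi*\phi)(x)\dx
  \leq\min\{1,\,2\pi^2dr^2\abs{\xi}^2\}.
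\end{equation}
Moreover, $F_1\geq(4\delta/\pi^2)^d$ on $[-r,r]^d$, because $\sin t\geq2t/\pi$ on
$[0,\pi/2]$. Since $\wh{F_1}\leq c^{-2}\abs{\wh\chi}^2$, every nonnegative
$h\in L^2(\R^d)$ satisfies
\begin{equation}\label{eq:box}
  \norm{h*\phi}_2^2=\ip{h*\phi*\phi}{h}
  \leq\Bigl(\frac{\pi^2}{4\delta r}\Bigr)^d\ip{h*F_1}{h}
  \leq Kr^{-d}\norm{h*\chi}_2^2,
\end{equation}
where $K\coloneqq c^{-2}\bigl(\pi^2/(4\delta)\bigr)^d$.

For $N\geq N_0\coloneqq8K(2\delta)^d$ we may take $r=(8K/N)^{1/d}$. Inserting
\eqref{eq:symbol} and \eqref{eq:box} into \eqref{eq:general} gives
\[
  W_k\leq C_1E_N+\frac N8A_k,\qquad k\geq1,
\]
with $C_1\geq1$ depending only on $d$ and $\chi$. Average this over $N\leq k<2N$.
In this range $W_{2N}\leq W_k$, and the $A_k$ sum to $W_N-W_{2N}\leq W_N$. Hence
\begin{equation}\label{eq:doubling}
  W_{2N}\leq C_1E_N+\tfrac18W_N .
\end{equation}
Enlarge $C_1$ so that $C_1\geq N_0^{2/d}$. Then \eqref{eq:doubling} also holds for
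$N<N_0$, because in that case $W_{2N}\leq\norm{f}_2^2\leq C_1E_N$ by \eqref{eq:E}.

We have $W_1\leq\norm{f}_2^2=E_1$. If $W_N\leq8C_1E_N$, then \eqref{eq:doubling}
and \eqref{eq:E} give $W_{2N}\leq2C_1E_N\leq8C_1E_{2N}$. By induction,
$W_M\leq8C_1E_M$ whenever $M$ is a power of two. Given $N\in\N$, choose such an $M$
with $M\leq N<2M$. Then
\[
  W_N\leq W_M\leq8C_1E_M\leq32C_1E_{2M}\leq32C_1E_N,
\]
which is the first assertion. The second follows from $\min\{1,t\}\leq t^\sigma$
for $t\geq0$, with $\sigma=\min\{s,1\}$.
\end{proof}

\end{document}
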